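\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\renewcommand{\labelenumi}{(\roman{enumi})}
\def\Q{\mathbf{Q}}
\def\Z{\mathbf{Z}}
\def\R{\mathbf{R}}
\def\T{\mathcal{T}}
\def\Oo{\mathcal{O}}
\def\one{\mathbf{1}}
\def\Gb{G^{\bullet}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}

\title[Limit laws for the number of factorizations]{Limit laws for the number of factorizations\\ of an algebraic integer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a number field of class number $h>1$. For a nonzero $\alpha\in\Z_K$, let $f(\alpha)$ count the factorizations of $\alpha$ into irreducibles, and let $\ell(\alpha)$ count the different lengths of these factorizations. Normal orders for $\log f$ and $\ell$ were found around 1980. We determine the limit laws of both functions, in every number field. We prove that $\log f$ is normally distributed whenever $h$ is odd or sufficiently large, with standard deviation of order $(\log\log|N\alpha|)^{1/2}\log\log\log|N\alpha|$. On the other hand, $\ell$ is normally distributed if and only if the class group is an elementary abelian $2$-group of rank at least $3$.
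\end{abstract}
\maketitle

\section{Introduction}
When the class number of a number field exceeds $1$, most integers of the field have many factorizations into irreducibles. Tur\'an asked whether the number $f(n)$ of factorizations of a natural number $n$ has a normal order. Rosi\'nski and \'Sliwa \cite{RS76} showed that it has no nondecreasing one. Narkiewicz \cite{Nar80} then proved that $\log f(n)$ does, namely a constant multiple of $\log\log n\cdot\log\log\log n$. The number $\ell(n)$ of different lengths among these factorizations has a parallel history. It equals $1$ when the class number is at most $2$, by a theorem of Carlitz \cite{Car60}. For larger class numbers, Narkiewicz and \'Sliwa \cite{NS78} and Allen and Pleasants \cite{AP80} showed that its normal order is a constant multiple of $\log\log n$.

These results are laws of large numbers. The problem of finding the corresponding limit laws, as Erd\H{o}s and Kac \cite{EK40} did for the number of prime factors, has to our knowledge remained open. Central limit theorems in number fields are known for additive functions \cite{Kro66}, and for the number of irreducible divisors and the logarithm of the number of divisors \cite{Pol17}. Here we find the limit laws of $\log f$ and $\ell$.

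Let $K$ be a number field with ring of integers $\Z_K$, class group $G$, and class number $h$. For nonzero $\alpha\in\Z_K$, let $f(\alpha)$ be the number of factorizations of $\alpha$ into irreducibles, up to order and associates, and let $\ell(\alpha)$ be the number of their distinct lengths. We regard functions of $\alpha$ as random variables on the nonzero principal ideals $(\alpha)$ of norm at most $x$, all equally likely. (Rational integers are treated in \S\ref{sec:rational}.) Throughout,
\[ L=\frac1h\log\log x. \]

\begin{thm}\label{thm:main}
Suppose that $h\ge2$. There are a positive rational number $A$, a positive integer $q$, and a real polynomial $P$ of degree at most $q$ such that
\[ \frac{\log f(\alpha)-AL\log L-P(L^{1/q})}{\sqrt{L}\,\log L} \]
converges in law, as $x\to\infty$, to a continuous distribution. This distribution and $A,q,P$ depend only on $G$. If $h$ is odd, or if $h$ exceeds a certain absolute constant, then the limit is a normal distribution with mean $0$.
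\end{thm}

For every $G$, we describe the limit as the minimum of finitely many linear forms in independent Gaussian variables. For the finitely many groups of even order not covered by the last assertion, we do not decide whether this minimum always reduces to a single form.

The fractional powers of $L$ are needed. In $\Q(\sqrt{-23})$, where $h=3$, the function $\log f(\alpha)$ is normally distributed with mean and standard deviation
\begin{equation}\label{eq:h3}
\frac43L\log L-\frac{4+\log4}{3}L+(2L)^{2/3}\qquad\text{and}\qquad\frac{2\sqrt2}{3}\sqrt L\log L.
\end{equation}

The proof has two parts. First we approximate $\log f(\alpha)$ by a nonlinear function of the numbers of prime ideal factors of $\alpha$ in the various classes. These numbers fluctuate on the scale $\sqrt L$. The approximating function is asymptotically linear on that scale exactly when the types of irreducibles having weight $\gg\sqrt L$ at a certain saddle point span the whole space. The second part is to prove this spanning property. The structure of long minimal zero-sum sequences is unknown for general $G$, and so we cannot compute the saddle point. We argue instead by merging and splitting terms of whichever sequences turn out to dominate.

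The number of lengths behaves differently.

\begin{thm}\label{thm:lengths}
Suppose that $h\ge3$. There is a positive rational number $A'$ such that
\[ \frac{\ell(\alpha)-A'L}{\sqrt L} \]
converges in law, as $x\to\infty$, to a continuous distribution. This distribution and $A'$ depend only on $G$. The limit is normal if and only if $G\cong(\Z/2\Z)^r$ for some $r\ge3$.
\end{thm}

By theorems of Heilbronn \cite{Hei34} and Chowla \cite{Cho34}, only finitely many imaginary quadratic fields have a given class number, and only finitely many have one class in each genus. So in all but finitely many imaginary quadratic fields, $\log f$ is normally distributed and $\ell$ is not.

For other quantitative questions on nonunique factorization, see \cite[Chapter 9]{Nar04} and \cite[Chapter 9]{GHK06}.

\section{Arithmetic input}
From now on $h\ge2$. We write $G$ additively and put $\Gb=G\setminus\{0\}$. Vectors belong to $\R^{\Gb}$ unless we say otherwise. The standard basis vectors are $e_g$, their sum is $\one$, and $\xi$ is a vector of independent standard Gaussian variables. Implied constants may depend on $K$.

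Let $\Omega_g(\alpha)$ and $\omega_g(\alpha)$ count the prime ideal factors of $\alpha$ in the class $g$, with and without multiplicity. Put
\[ \Omega(\alpha)=(\Omega_g(\alpha))_{g\in\Gb},\qquad r(\alpha)=\sum_{g\in\Gb}\big(\Omega_g(\alpha)-\omega_g(\alpha)\big). \]

\begin{lem}\label{lem:input}
As $x\to\infty$, the mean of $r(\alpha)$ is bounded, and $(\Omega(\alpha)-L\one)/\sqrt L$ converges in law to $\xi$.
\end{lem}

\begin{proof}
The sum of $\Omega_g-\omega_g$ over the ideals of norm at most $x$ is $O(x)$ \cite[Proposition 6]{Pol17}, and a positive proportion of those ideals are principal. This gives the first assertion. It also lets us replace $\Omega_g$ by $\omega_g$ in the second.

Pollack \cite[Theorem 7]{Pol17} shows that if the $\kappa_g$ are nonnegative and not all zero, then $L^{-1/2}\sum_g\kappa_g(\omega_g(\alpha)-L)$ converges in law to a centered Gaussian of variance $\sum_g\kappa_g^2$. So our vectors are tight, and any subsequential limit $\eta$ has Gaussian coordinates. The function $\kappa\mapsto\mathbf{E}\,e^{\kappa\cdot\eta}$ is therefore entire. It agrees with $e^{\kappa\cdot\kappa/2}$ on the positive orthant, and hence everywhere.
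\end{proof}

\section{Reduction to a question about zero-sum sequences}\label{sec:reduction}

\subsection{Types and an approximation to $f(\alpha)$}
A \emph{sequence} is a finite multiset of elements of $\Gb$. We write the union of sequences as a product. An \emph{atom} is a nonempty sequence with sum zero, no nonempty proper subsequence of which has sum zero. The \emph{type} of a sequence is its vector of multiplicities. Let $\T$ be the finite set of types of atoms. It contains $\ord(g)e_g$ and $e_g+e_{-g}$ for every $g\in\Gb$. For a vector $\tau$ of nonnegative integers, put $\tau!=\prod_g\tau_g!$.

The principal prime ideals dividing $\alpha$ correspond to prime elements, which occur in the same way in every factorization. Any other irreducible generates a product of prime ideals whose classes form an atom, and conversely. So factorizations of $\alpha$ are governed by the equation
\begin{equation}\label{eq:system}
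\sum_{\tau\in\T}k_\tau\,\tau=w,\qquad k_\tau\ge0,
\end{equation}
with $w=\Omega(\alpha)$. Call $w$ \emph{admissible} if its coordinates are nonnegative integers and $\sum_g w_g\,g=0$. Thus $\Omega(\alpha)$ is admissible.

\begin{lem}\label{lem:round}
If $w$ is admissible, then every real solution of \eqref{eq:system} lies within $O(1)$ of an integer solution.
\end{lem}

\begin{proof}
The vector $w-\sum_\tau\lfloor k_\tau\rfloor\tau$ is admissible and bounded. It is therefore a sum of $O(1)$ elements of $\T$.
\end{proof}

For a real vector $w$ with positive coordinates, define
\begin{equation}\label{eq:Phi}
\Phi(w)=\min_{u}\bigg(\sum_{\tau\in\T}\frac{e^{u\cdot\tau}}{\tau!}-u\cdot w\bigg),\qquad
\Psi(w)=\Phi(w)+\sum_{g\in\Gb}(w_g\log w_g-w_g).
\end{equation}
The terms $\tau=\ord(g)e_g$ make the function being minimized strictly convex and coercive. Its unique minimizer $u=u(w)$ is characterized by
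\begin{equation}\label{eq:saddle}
\sum_{\tau\in\T}\lambda_\tau\,\tau=w,\qquad\text{where}\quad\lambda_\tau=\frac{e^{u\cdot\tau}}{\tau!}.
\end{equation}

\begin{prop}\label{prop:approx}
Suppose that $L$ is large and that $L/2\le w_g\le2L$ for all $g\in\Gb$. Then $u(w)=O(\log L)$. If also $w=\Omega(\alpha)$, then
\[ \log f(\alpha)=\Psi(w)+O(\log L+r(\alpha)^2). \]
\end{prop}

\begin{proof}
By \eqref{eq:saddle}, every $\lambda_\tau$ is at most $2L$. Taking $\tau=\ord(g)e_g$ gives $u_g\le O(\log L)$. For each $g$, equation \eqref{eq:saddle} also provides a type $\tau$ with $\tau_g\ge1$ and $\lambda_\tau\ge1$. Then $u\cdot\tau\ge0$, and the upper bounds on the other coordinates give $u_g\ge-O(\log L)$.

Now let $w=\Omega(\alpha)$. Treat repeated nonprincipal prime ideal factors of $\alpha$ as distinct objects, and let $F$ be the number of partitions of all the nonprincipal factors into blocks whose classes form atoms. Each partition determines a factorization, and every factorization arises. Two partitions give the same factorization only if they differ by a permutation of equal prime ideals. Since $\log j!\le(j-1)^2$ for $j\ge1$, it follows that
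\[ 0\le\log F-\log f(\alpha)\le r(\alpha)^2. \]

Sorting the partitions by the number $k_\tau$ of blocks of each type gives
\[ F=w!\sum_{k}\prod_{\tau\in\T}\frac{1}{k_\tau!\,\tau!^{k_\tau}}
=w!\,e^{\Phi(w)}\sum_k\prod_{\tau\in\T}e^{-\lambda_\tau}\frac{\lambda_\tau^{k_\tau}}{k_\tau!}, \]
where $k$ runs over the integer solutions of \eqref{eq:system}. (This is the usual Poisson representation of an assembly; compare \cite{ABT03}.) The last sum is a probability, so it is at most $1$. By Lemma \ref{lem:round}, it contains a term with $k_\tau=\lambda_\tau+O(1)$ for all $\tau$. Since $L^{-O(1)}\le\lambda_\tau\le2L$, that term is at least $L^{-O(1)}$. Stirling's formula for $w!$ completes the proof.
\end{proof}

\subsection{The saddle point at the mean}
For the rest of this section, $u_L=u(L\one)$, and $\lambda_\tau$ refers to $w=L\one$. The vector $z(L)=(e^{u_{L,g}})_g$ is the unique positive solution of the polynomial system $\sum_\tau\tau z^\tau/\tau!=L\one$. Its coordinates are therefore semialgebraic functions of $L$. For large $L$ they are branches of algebraic functions (see \cite[Chapter 2]{BCR98}), and so they have convergent Puiseux expansions
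\begin{equation}\label{eq:puiseux}
z_g(L)=b_g\,L^{y_g}\bigg(1+\sum_{j\ge1}b_{g,j}L^{-j/q}\bigg),
\end{equation}
with $b_g>0$, $y_g\in\Q$, and a common positive integer $q$. In particular,
\[ u_L=y\log L+O(1)\qquad\text{and}\qquad\lambda_\tau\sim c_\tau L^{y\cdot\tau}, \]
with constants $c_\tau>0$.

Call a type $\tau\in\T$, or an atom of that type, \emph{tight} if $y\cdot\tau=1$ and \emph{heavy} if $y\cdot\tau\ge\frac12$. The vector $y$ has three properties:
\begin{enumerate}
\item $y\cdot\tau\le1$ for every $\tau\in\T$;
\item $\sum_{\tau\text{ tight}}c_\tau\,\tau=\one$;
\item $y$ is invariant under $\Aut(G)$.
\end{enumerate}
The first two come from dividing \eqref{eq:saddle} by $L$ and letting $L\to\infty$. The third holds because $u_L$ is unique. From (i) and (ii) we get
\begin{equation}\label{eq:m}
y_g\le\frac1{\ord(g)}\le\frac12,\qquad m:=\sum_{g\in\Gb}y_g=\sum_{\tau\text{ tight}}c_\tau>0.
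\end{equation}

Put $A=h-1-m$, which is positive and rational. Differentiating \eqref{eq:Phi} and using \eqref{eq:saddle}, we find that
\[ \frac{d}{dL}\Psi(L\one)=(h-1)\log L-\sum_g\log z_g(L). \]
By \eqref{eq:puiseux}, this is $A\log L$ plus a convergent power series in $L^{-1/q}$. Hence
\begin{equation}\label{eq:center}
\Psi(L\one)=AL\log L+P(L^{1/q})+O(\log L)
\end{equation}
for a polynomial $P$ of degree at most $q$.

\subsection{Fluctuations about the mean}
Define
\[ Q=\{t:\ t\cdot\tau=0\text{ for heavy }\tau,\quad(y+t)\cdot\tau\le\tfrac12\text{ for all other }\tau\in\T\}. \]
If $t\in Q$, then $(y+t)\cdot\tau\le1$ for all $\tau\in\T$, so that $y_g+t_g\le\frac12$ for all $g$. Also $t\cdot\one=0$, by (ii). Thus $Q$ is a compact polytope containing $0$.

\begin{prop}\label{prop:fluct}
As $L\to\infty$, uniformly for $\zeta$ in bounded sets,
\[ \frac{\Psi(L\one+\sqrt L\,\zeta)-\Psi(L\one)}{\sqrt L\log L}\longrightarrow\min_{t\in Q}\,(\one-y-t)\cdot\zeta. \]
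\end{prop}

\begin{proof}
The sum over $g$ in \eqref{eq:Phi} contributes $(\one\cdot\zeta)\sqrt L\log L+O(1)$ to the numerator. To handle $\Phi$, write $u=u_L+t\log L$. Put $E(s)=e^s-1-s\ge0$ and
\[ R_L(t)=\frac1{\sqrt L\log L}\sum_{\tau\in\T}\lambda_\tau\,E\big((t\cdot\tau)\log L\big). \]
Since $\sum_\tau\lambda_\tau\tau=L\one$, we have
\[ \frac{\Phi(L\one+\sqrt L\,\zeta)-\Phi(L\one)}{\sqrt L\log L}=-\frac{u_L\cdot\zeta}{\log L}+\min_t\big(R_L(t)-t\cdot\zeta\big). \]
The first term on the right tends to $-y\cdot\zeta$. It remains to show that the second tends to $-\max_{t\in Q}t\cdot\zeta$.

Suppose that $t\in Q$. The heavy types contribute nothing to the sum in $R_L(t)$. Each other type contributes $O(L^{(y+t)\cdot\tau}+L^{y\cdot\tau}\log L)=O(\sqrt L)$. So $R_L(t)=O(1/\log L)$, which gives the upper bound.

For the lower bound, let $L\to\infty$ along any sequence, let $\zeta_L\to\zeta$, and let $t_L$ be the corresponding minimizers. These are bounded, by Proposition \ref{prop:approx}. Passing to a subsequence, we may assume that $t_L\to t$. Since $R_L\ge0$, it is enough to prove that $t\in Q$.

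Comparison with the point $0$ gives $R_L(t_L)\le t_L\cdot\zeta_L=O(1)$. If $t\cdot\tau>0$, then the term of the sum belonging to $\tau$ is $L^{(y+t)\cdot\tau+o(1)}$, so $(y+t)\cdot\tau\le\frac12$. If $t\cdot\tau<0$, then that term is $\gg L^{y\cdot\tau}\log L$, so $y\cdot\tau\le\frac12$. This verifies all the conditions defining $Q$, except that for $y\cdot\tau=\frac12$ we know only that $t\cdot\tau\le0$.

Since $t$ is orthogonal to the tight types, (ii) gives $t\cdot\one=0$. Taking the inner product of \eqref{eq:saddle} with $t$, we obtain
\[ \sum_{y\cdot\tau\le1/2}\lambda_\tau\,(t\cdot\tau)=0. \]
Dividing by $\sqrt L$ and letting $L\to\infty$ yields $\sum_{y\cdot\tau=1/2}c_\tau(t\cdot\tau)=0$. No term of this sum is positive, so every term vanishes. Hence $t\in Q$.
\end{proof}

Combining Lemma \ref{lem:input}, Propositions \ref{prop:approx} and \ref{prop:fluct}, and \eqref{eq:center}, we see that the random variable in Theorem \ref{thm:main} converges in law to
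\begin{equation}\label{eq:law}
\min_{t\in Q}\,(\one-y-t)\cdot\xi.
\end{equation}
The minimum may be taken over the vertices of $Q$, and the coordinates of $\one-y-t$ are at least $\frac12$. So the law is continuous.

If the heavy types span $\R^{\Gb}$, then $Q=\{0\}$, and \eqref{eq:law} is a centered Gaussian with standard deviation $\|\one-y\|$. Theorem \ref{thm:main} is therefore a consequence of the following result, which we prove in the next section.

\begin{thm}\label{thm:span}
Let $G$ be an abelian group of order $h\ge2$, and let $y$ satisfy \textup{(i)--(iii)} with some positive constants $c_\tau$. If $h$ is odd, or if $h$ exceeds a certain absolute constant, then the heavy types span $\R^{\Gb}$.
\end{thm}

\begin{example}[Class numbers $2$ and $3$]
If $h=2$, the only type is $(2)$, and $y=\frac12$. So $\log f$ is normally distributed with mean $\frac12L\log L-\frac12L$ and standard deviation $\frac12\sqrt L\log L$.

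If $h=3$, the types are $(3,0)$, $(0,3)$, and $(1,1)$, and $y=(\frac13,\frac13)$. By symmetry,
\[ \Phi(L\one)=\min_{z>0}\Big(\frac{z^3}{3}+z^2-2L\log z\Big)=\frac23L-\frac23L\log(2L)+(2L)^{2/3}+O(L^{1/3}). \]
This gives \eqref{eq:h3}.
\end{example}

\section{Proof of Theorem \ref{thm:span}}
For a vector $v$ and a sequence $X$, let $v(X)$ be the sum of $v_g$ over the terms $g$ of $X$. We call $y(X)$ the \emph{weight} of $X$. Let $V$ be the space of vectors $v$ such that $v(U)=0$ for every heavy atom $U$. We must show that $V=0$. By (iii), the space $V$ is invariant under $\Aut(G)$, and $y_{-g}=y_g$.

We use the following observation repeatedly. Let $U=XY$ be an atom, with $X$ and $Y$ nonempty, and let $a$ be the sum of $X$. Then $a\ne0$, and both $(-a)X$ and $aY$ are atoms. We say that $aY$ is obtained from $U$ by \emph{merging} $X$.

Our first lemma says that the elements of $V$ are additive, up to signs, wherever $y$ is nonnegative.

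\begin{lem}\label{lem:split}
Let $a,b,c\in\Gb$, with $a+b=c$ and $y_a,y_b\ge0$. Then every $v\in V$ satisfies
\[ v_c\in\{v_a,-v_{-a}\}+\{v_b,-v_{-b}\}. \]
\end{lem}

\begin{proof}
By (ii), there is a tight atom $cT$, and so $v_c=-v(T)$. Consider the zero-sum sequence $abT$. Its weight is $1-y_c+y_a+y_b\ge\frac12$. If it is an atom, then it is heavy, and $v_c=v_a+v_b$.

Otherwise $abT$ splits into two nonempty zero-sum sequences. Neither lies inside $T$, so $T=T_1T_2$, where $T_1$ has sum $-a$ and $T_2$ has sum $-b$. The weights of the atoms $aT_1$ and $(-a)cT_2$ add up to $1+2y_a\ge1$. Hence one of them is heavy. In the first case $-v(T_1)=v_a$. In the second, $-v(T_1)=v(cT_2)=-v_{-a}$. In the same way, $-v(T_2)\in\{v_b,-v_{-b}\}$.
\end{proof}

We next find sets on which $y$ is nonnegative and $V$ vanishes. For $s\ge1$, an \emph{$s$-cell} is a nonempty set
\[ \Oo=C\setminus(C_1\cup\dots\cup C_s) \]
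that is contained in a single orbit of $\Aut(G)$, where $C$ is a subgroup of $G$ and the $C_i$ are subgroups of $C$. Note that $\Oo=-\Oo$ and $0\notin\Oo$. The following lemma is in the spirit of Kanold's bound for Jacobsthal's function \cite{Kan67}.

\begin{lem}\label{lem:cell}
Every nonempty sequence $X$ with terms in an $s$-cell $\Oo$ has a subsequence $X'$ whose sum lies in $\Oo$ and which omits fewer than $2^s$ terms of $X$.
\end{lem}

\begin{proof}
Take a longest subsequence $X'$ whose sum $a$ lies in $\Oo$. Suppose that it omits terms $g_1,\dots,g_{2^s}$, and put $S_j=g_1+\dots+g_j$ for $0\le j\le2^s$. For each $i$, choose a character $\chi_i$ of $C$ that is trivial on $C_i$ and has $\chi_i(a)\ne1$. The function
\[ \psi(z)=\prod_{i=1}^s\big(1-\chi_i(a+z)\big)\qquad(z\in C) \]
is a linear combination of at most $2^s$ characters. So the square matrix $(\psi(S_j-S_i))_{i,j}$, which has $2^s+1$ rows, is singular. Its diagonal entries are nonzero, and therefore $\psi(S_j-S_i)\ne0$ for some $i<j$. This means that $a+g_{i+1}+\dots+g_j\in\Oo$, contrary to the choice of $X'$.
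\end{proof}

\begin{lem}\label{lem:merge}
Let $\Oo$ be an $s$-cell, and let $m$ be as in \eqref{eq:m}.
\begin{itemize}
\item[(a)] If $|\Oo|>2^sm$, then $y\ge0$ on $\Oo$.
\item[(b)] If $|\Oo|\ge4^{s+2}m$, then in addition every $v\in V$ vanishes on $\Oo$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\eta$ be the common value of $y$ on $\Oo$. Summing the coordinates of (ii) over $\Oo$, we find a tight atom $U$ with $k\ge|\Oo|/m$ terms in $\Oo$. By Lemma \ref{lem:cell}, some $j>k-2^s$ of these terms have a sum $a\in\Oo$. Merging them produces an atom of weight $1-(j-1)\eta$. Under the hypothesis of (a) we have $j\ge2$, and so (i) gives $\eta\ge0$.

Now assume the hypothesis of (b), and put $k_0=4^{s+1}+1$. The same $j$ terms together with $-a$ form an atom with all its terms in $\Oo$. Hence
\[ 0\le\eta\le\frac1{k-2^s}\le\frac1{2k_0}. \]
Let $\bar g$ be the orthogonal projection of $e_g$ onto $V$. The vectors $\bar g$ add up to $0$ over every heavy atom. Since $V$ is invariant under $\Aut(G)$, the norm $\|\bar g\|$ has a constant value $\rho$ on $\Oo$. We must show that $\rho=0$.

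Fix $k_0$ terms of $U$ that lie in $\Oo$. Let $X$ be any nonempty subsequence of them, and take $X'$ as in Lemma \ref{lem:cell}, with sum $a'\in\Oo$. Merging $X'$ in $U$ gives an atom of weight at least $1-k_0\eta\ge\frac12$. Comparing this heavy atom with $U$ shows that $\sum_{g\in X'}\bar g=\overline{a'}$. Consequently
\[ \Big\|\sum_{g\in X}\bar g\Big\|\le\rho+(2^s-1)\rho=2^s\rho. \]
On the other hand, if each of the $k_0$ terms is put in $X$ independently with probability $\frac12$, then the mean square of the left side is at least $k_0\rho^2/4$. As $k_0/4>4^s$, this forces $\rho=0$.
\end{proof}

Let $n$ be the exponent of $G$, let $s$ be the number of primes dividing $n$, and let $\Oo_1$ be the set of elements of order $n$. Every such element generates a direct summand of $G$, so $\Oo_1$ is an orbit of $\Aut(G)$. If $G_p$ is the Sylow $p$-subgroup and $G_p'$ is its subgroup killed by $n/p$, then
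\[ \Oo_1=\prod_{p\mid n}(G_p\setminus G_p'). \]
Thus $\Oo_1$ is an $s$-cell, and $|\Oo_1|\ge h\phi(n)/n$. The sumset of $G_p\setminus G_p'$ with itself is $G_p$, unless $G_p'$ has index $2$, in which case it is $G_p'$.

\begin{proof}[Proof of Theorem \ref{thm:span} for large $h$]
We need two bounds for $m$. Since $G$ maps onto $\Z/n\Z$, we deduce from \eqref{eq:m} that
\begin{equation}\label{eq:m1}
m\le\sum_{g\in G}\frac1{\ord(g)}\le\frac hn\sum_{e\mid n}\frac{\phi(e)}e\le\frac{h\,d(n)}n,
\end{equation}
where $d(n)$ is the number of divisors of $n$.

For the second bound, put $y_0=0$, fix $k\ge2$, and choose uniformly a $k$-tuple of elements of $G$ with sum zero. Every nonempty proper subsum is uniformly distributed on $G$. So the tuple is an atom except with probability at most $2^k/h$. Its expected weight is $km/h$, and its weight never exceeds $k$. By (i),
\begin{equation}\label{eq:m2}
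m\le\frac hk+2^k.
\end{equation}

It follows that
\begin{equation}\label{eq:big}
|\Oo_1|\ge4^{s+4}m
\end{equation}
once $h$ exceeds an absolute constant. Indeed, \eqref{eq:m1} gives \eqref{eq:big} whenever $\phi(n)\ge4^{s+4}d(n)$, and this holds for all but finitely many $n$. For the remaining exponents we use \eqref{eq:m2}, which shows that $m/h\to0$ as $h\to\infty$.

Let $v\in V$. By Lemma \ref{lem:merge}, we have $y\ge0$ and $v=0$ on $\Oo_1$. By Lemma \ref{lem:split}, $v$ vanishes at all nonzero elements of $\Oo_1+\Oo_1$. This finishes the proof unless $n$ is even and $G_2'$ has index $2$ in $G_2$.

In that case, write $G=\Z/2^a\Z\oplus H\oplus G_{\mathrm{odd}}$, where $H$ is a $2$-group of exponent less than $2^a$. Then $\Oo_1+\Oo_1$ is the subgroup
\[ G'=2\Z/2^a\Z\oplus H\oplus G_{\mathrm{odd}}. \]
Let $\Oo_2$ consist of the elements of $G'$ whose three components all have maximal order in their respective summands. This is an $s'$-cell with $s'\le s+1$. At least half of the elements of an abelian $2$-group have maximal order, so $|\Oo_2|\ge|\Oo_1|/4\ge4^{s'+2}m$. Hence $y\ge0$ and $v=0$ on $\Oo_2$ as well. Since $\Oo_1+\Oo_2=G\setminus G'$, Lemma \ref{lem:split} now gives $v=0$.
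\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:span} for odd $h$]
We first show that $y\ge0$ on $\Oo_1$. If not, then Lemma \ref{lem:merge}(a) and \eqref{eq:m} give
\begin{equation}\label{eq:odd}
|\Oo_1|\le2^sm\le2^s\sum_{g\in\Gb\setminus\Oo_1}\frac1{\ord(g)}.
\end{equation}
Extending the sum to all of $G$, we obtain $\prod_{p\mid n}\theta_p>1$, where
\[ \theta_p=\frac{2}{|G_p\setminus G_p'|}\sum_{g\in G_p}\frac1{\ord(g)}\le\frac2{p-1}+\frac2{|G_p|}. \]
For $p\ge5$ this shows that $\theta_p<\frac35$, except that $\theta_5=\frac9{10}$ when $|G_5|=5$ and $\theta_7=\frac{13}{21}$ when $|G_7|=7$. Note also that $\frac9{10}\cdot\frac{13}{21}<\frac35$.

Consider $p=3$. If $|G_3|=3$, then $\theta_3=\frac53$. If $G_3$ is elementary of order $N\ge9$, then $\theta_3=\frac{2(N+2)}{3(N-1)}<1$. If $G_3$ has exponent at least $9$, then $|G_3\setminus G_3'|\ge\max\{6,2|G_3'|\}$. Treating separately $0$, the rest of $G_3'$, and $G_3\setminus G_3'$, we get $\theta_3\le2(\frac16+\frac16+\frac19)<1$.

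So $\prod_p\theta_p>1$ only if $G$ is cyclic of order $3$, $15$, or $21$. For these groups the left side of \eqref{eq:odd} is $2$, $8$, and $12$, while the right side is $0$, $\frac{88}{15}$, and $\frac{128}{21}$. This contradiction proves that $y\ge0$ on $\Oo_1$.

Since $V$ is invariant under $g\mapsto-g$, it is spanned by even and odd vectors. Let $v$ be one of these. For $a\in\Oo_1$, Lemma \ref{lem:split} with $b=a$ shows that $|v_{2a}|$ is either $0$ or $2|v_a|$. Doubling permutes $\Oo_1$, so $|v|$ cannot have a least nonzero value there. Hence $v=0$ on $\Oo_1$. Finally, $\Oo_1+\Oo_1=G$, and Lemma \ref{lem:split} gives $v=0$.
\end{proof}

\section{Remarks on Theorem \ref{thm:main}}

\subsection{A criterion for normality}
The next lemma tells us when a law of the shape \eqref{eq:law} is normal.

\begin{lem}\label{lem:normal}
Let $Y$ be a nonempty compact polytope not containing $0$. Then $\min_{u\in Y}u\cdot\xi$ is normally distributed if and only if $Y$ is a single point.
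\end{lem}

\begin{proof}
Suppose that the minimum is normal with standard deviation $\sigma$. For each $u\in Y$, it is at most $u\cdot\xi$. Comparing upper tails gives $\sigma\le\|u\|$, and comparing lower tails gives $\sigma\ge\|u\|$. So the convex set $Y$ lies on a sphere, and must be a point. The converse is clear.
\end{proof}

The inequalities defining $Q$ are strict at $t=0$. Thus, for any class group, $\log f$ is normally distributed if and only if the heavy types span $\R^{\Gb}$. We know of no group for which they fail to do so.

\subsection{Rational integers}\label{sec:rational}
Tur\'an's question concerned a natural number $n\le x$ factored in $\Z_K$. Here too $\log f(n)$ has a continuous limit law, with a normalization of the same form as in Theorem \ref{thm:main}. The constants may now depend on $K$.

To see this, note that the coordinates of $\Omega(n)$ are completely additive functions of $n$, bounded on the primes. Apart from finitely many $p$, the vector $\Omega(p)$ depends only on the Frobenius class of $p$ in the normal closure over $\Q$ of the Hilbert class field of $K$. Chebotarev's theorem gives
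\[ \sum_{p\le x}\frac{\Omega(p)}{p}=L\mathbf a+O(1),\qquad\sum_{p\le x}\frac{\Omega(p)\Omega(p)^{\top}}{p}=L\Sigma+O(1) \]
for a vector $\mathbf a$ and a matrix $\Sigma$. Every $a_g$ is at least $1$, because the prime ideals of degree one are equidistributed among the classes.

By the Erd\H{o}s--Kac theorem \cite{EK40} and the Cram\'er--Wold device, $(\Omega(n)-L\mathbf a)/\sqrt L$ tends in law to a centered Gaussian vector with covariance $\Sigma$. Also, $r(n)$ has bounded mean. The arguments of \S\ref{sec:reduction} now apply at the point $L\mathbf a$ in place of $L\one$, with $\mathbf a$ on the right side of (ii) and $A=(\one-y)\cdot\mathbf a$. Only (iii) may be lost. The limit is \eqref{eq:law} with the new Gaussian vector. It is continuous because $u^{\top}\Sigma u>0$ whenever $u$ has positive coordinates.

If $K/\Q$ is cyclic of prime degree, then every nonprincipal prime ideal has degree one. So $\mathbf a=\one$, and Theorem \ref{thm:span} applies. In particular, $\log f(n)$ is normally distributed in every quadratic field whose class number $h>1$ is odd or sufficiently large.

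\section{The number of lengths: Proof of Theorem \ref{thm:lengths}}
As in the work on normal orders \cite{NS78,AP80}, we begin with the longest and shortest factorizations. For a nonnegative vector $w$, let $m_-(w)$ and $m_+(w)$ be the least and greatest values of $\sum_\tau k_\tau$ over the real solutions of \eqref{eq:system}. By linear programming duality,
\begin{align*}
m_-(w)&=\max\{u\cdot w:\ u\cdot\tau\le1\text{ for all }\tau\in\T\},\\
m_+(w)&=\min\{u\cdot w:\ u\cdot\tau\ge1\text{ for all }\tau\in\T\}.
\end{align*}
Since $\T$ spans $\R^{\Gb}$, these extrema are attained at vertices, of which there are finitely many. In particular, $m_-$ and $m_+$ are Lipschitz functions.

The next lemma also follows from Geroldinger's theorem that typical sets of lengths are intervals (see \cite[\S\S7.6 and 9.4]{GHK06}). The form we need has a short proof.

\begin{lem}\label{lem:interval}
Suppose that $h\ge3$. If all coordinates of $w=\Omega(\alpha)$ are sufficiently large, then $\ell(\alpha)=m_+(w)-m_-(w)+O(1)$.
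\end{lem}

\begin{proof}
For admissible $w$, let $\Lambda(w)$ be the set of values of $\sum_\tau k_\tau$ over the integer solutions of \eqref{eq:system}. Then $\ell(\alpha)=|\Lambda(\Omega(\alpha))|$, and the upper bound is clear. The real solutions form a convex set. So Lemma \ref{lem:round} gives an integer $M=O(1)$ such that every point of $[m_-(w),m_+(w)]$ lies within $M$ of $\Lambda(w)$.

Since $h\ge3$, there is an atom $abc$ of length $3$. Let $\beta$ be the type of $abc(-a)(-b)(-c)$, so that $\{2,3\}\subset\Lambda(\beta)$. The vector $w'=w-2M\beta$ is admissible, and
\[ \Lambda(w)\supset\Lambda(w')+\{4M,4M+1,\dots,6M\}. \]
The right side contains every integer between $m_-(w')+5M$ and $m_+(w')+5M$. As $m_\pm(w')=m_\pm(w)+O(1)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lengths}]
Put $A'=m_+(\one)-m_-(\one)$, a rational number. It is positive, because $\one-\epsilon\beta$ is nonnegative for small $\epsilon>0$ and $\beta$ has decompositions of two different lengths.

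Let $Y_-$ and $Y_+$ be the sets of optimal $u$ in the two dual programs at $w=\one$. They are compact polytopes, since on each of them $u\cdot\one$ is constant and every coordinate is bounded on one side. Near $w=\one$, only the vertices that are optimal at $\one$ can be optimal. By homogeneity, for bounded $\zeta$ and large $L$,
\[ m_+(L\one+\sqrt L\,\zeta)-m_-(L\one+\sqrt L\,\zeta)=A'L+\sqrt L\min_{u\in Y}u\cdot\zeta, \]
where $Y=\{u_+-u_-:u_\pm\in Y_\pm\}$. Lemmas \ref{lem:input} and \ref{lem:interval} now show that $(\ell(\alpha)-A'L)/\sqrt L$ converges in law to $\min_{u\in Y}u\cdot\xi$. Every $u\in Y$ has $u\cdot\one=A'>0$, so this law is continuous. By Lemma \ref{lem:normal}, it is normal exactly when both $Y_+$ and $Y_-$ are single points.

Every atom has length at least $2$, and $\one=\frac12\sum_g(e_g+e_{-g})$. Hence $m_+(\one)=(h-1)/2$ and $\frac12\one\in Y_+$. Suppose that $g\ne-g$ for some $g$. Adding a small multiple of $e_g-e_{-g}$ to $\frac12\one$ does not affect the objective or the constraints from atoms of length $2$. The other constraints are strict at $\frac12\one$. So $Y_+$ is not a point, and the law is not normal.

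It remains to treat $G=(\Z/2\Z)^r$, with $r\ge2$. The constraints $2u_g\ge1$ show that $Y_+=\{\frac12\one\}$. The longest atoms have length $r+1$, and by symmetry the sum of their types is a multiple of $\one$. It follows that $m_-(\one)=(h-1)/(r+1)$, and that $Y_-$ consists of the feasible $u$ with $u\cdot\tau=1$ for every longest type $\tau$.

If $r=2$, then $Y_-$ is the triangle $\{u:u\cdot\one=1,\ u_g\le\frac12\}$, and the law is not normal. Suppose that $r\ge3$. The group $\Aut(G)$ is doubly transitive on $\Gb$, so it acts irreducibly on $\one^\perp$. The span of the longest types is invariant and contains $\one$. Since $r+1<2^r-1$, it also contains a nonconstant vector. It is therefore all of $\R^{\Gb}$. Thus $Y_-$ is a point, and the law is normal.
\end{proof}

\begin{example}
If $h=3$, then $A'=\frac13$, and the limit is one third of the smaller of two independent standard Gaussian variables. If $G\cong(\Z/2\Z)^r$ with $r\ge3$, put $\delta=\frac12-\frac1{r+1}$. Then $\ell(\alpha)$ is normally distributed with mean $\delta(h-1)L$ and standard deviation $\delta\sqrt{(h-1)L}$.
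\end{example}

\begin{thebibliography}{GHK06}

\bibitem[AP80]{AP80}
S.~Allen and P.A.B.~Pleasants, \emph{The number of different lengths of irreducible factorization of a natural number in an algebraic number field}, Acta Arith. \textbf{36} (1980), 59--86.

\bibitem[ABT03]{ABT03}
R.~Arratia, A.D.~Barbour, and S.~Tavar\'e, \emph{Logarithmic combinatorial structures: a probabilistic approach}, European Mathematical Society, Z\"urich, 2003.

\bibitem[BCR98]{BCR98}
J.~Bochnak, M.~Coste, and M.-F.~Roy, \emph{Real algebraic geometry}, Springer-Verlag, Berlin, 1998.

\bibitem[Car60]{Car60}
L.~Carlitz, \emph{A characterization of algebraic number fields with class number two}, Proc. Amer. Math. Soc. \textbf{11} (1960), 391--392.

\bibitem[Cho34]{Cho34}
S.~Chowla, \emph{An extension of Heilbronn's class-number theorem}, Quart. J. Math. \textbf{5} (1934), 304--307.

\bibitem[EK40]{EK40}
P.~Erd\H{o}s and M.~Kac, \emph{The Gaussian law of errors in the theory of additive number theoretic functions}, Amer. J. Math. \textbf{62} (1940), 738--742.

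\bibitem[GHK06]{GHK06}
A.~Geroldinger and F.~Halter-Koch, \emph{Non-unique factorizations: Algebraic, combinatorial and analytic theory}, Chapman \& Hall/CRC, Boca Raton, FL, 2006.

\bibitem[Hei34]{Hei34}
H.~Heilbronn, \emph{On the class-number in imaginary quadratic fields}, Quart. J. Math. \textbf{5} (1934), 150--160.

\bibitem[Kan67]{Kan67}
H.-J.~Kanold, \emph{\"Uber eine zahlentheoretische Funktion von Jacobsthal}, Math. Ann. \textbf{170} (1967), 314--326.

\bibitem[Kro66]{Kro66}
J.P.M.~de~Kroon, \emph{The asymptotic behaviour of additive functions in algebraic number theory}, Compos. Math. \textbf{17} (1965--1966), 207--261.

\bibitem[Nar80]{Nar80}
W.~Narkiewicz, \emph{Normal order for a function associated with factorization into irreducibles}, Acta Arith. \textbf{37} (1980), 77--84.

\bibitem[Nar04]{Nar04}
W.~Narkiewicz, \emph{Elementary and analytic theory of algebraic numbers}, third ed., Springer-Verlag, Berlin, 2004.

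\bibitem[N\'S78]{NS78}
W.~Narkiewicz and J.~\'Sliwa, \emph{Normal orders for certain functions associated with factorizations in number fields}, Colloq. Math. \textbf{38} (1978), 323--328.

\bibitem[Pol17]{Pol17}
P.~Pollack, \emph{An elemental Erd\H{o}s--Kac theorem for algebraic number fields}, Proc. Amer. Math. Soc. \textbf{145} (2017), 971--987. Statement numbers refer to the arXiv version.

\bibitem[R\'S76]{RS76}
J.~Rosi\'nski and J.~\'Sliwa, \emph{The number of factorizations in an algebraic number field}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. \textbf{24} (1976), 821--826.

\end{thebibliography}
\end{document}
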